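\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kz}{\mathrm{K}_0}
\newcommand{\rKz}{\widetilde{\mathrm{K}}_0}
\newcommand{\NK}{\mathrm{NK}_0}
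\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title{The twisted arrow category and Par\'e's theorem for $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Par\'e says that limits of a given shape commute with filtered colimits of sets exactly when that shape can be replaced, by cofinality, with a finite one. For limits of spaces one must at least allow compact shapes in place of finite ones. In this paper we show that the theorem is false even then: the monoid $\{0,2,3,4,\dots\}$ is a counterexample. Our main result determines exactly when a reduction to a compact shape exists. The only obstruction is the image of a Wall class in the cokernel of the map on $\Kz$ induced by the projection from the twisted arrow category. As applications, we prove Par\'e's theorem for $\infty$-categories with invertible endomorphisms, find all counterexamples among affine monoids, and realize Bass Nil groups as obstruction groups.
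\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many colimits of infinite shape behave in every respect like finite ones. The orbits of an action of a finitely generated monoid on a set, for example, can be computed by a single coequalizer. There are two ways to make this observation into a definition. One may ask that the shape $K$ receive a \textbf{cofinal} functor from a finite category, so that any $K$-indexed colimit is a finite colimit of the same objects. Or one may ask only that the terminal presheaf on $K$ be finitely presentable, which is to say that $K^{\op}$-indexed limits of sets commute with filtered colimits. Categories with the second property are called \textbf{L-finite}. In his study of simply connected limits, Par\'e proved that the two conditions agree \cite[Proposition 7]{Par90}. For ordinary categories, cofinality thus accounts for all colimits that behave like finite ones.

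Both conditions make sense for $\infty$-categories. Let us call an $\infty$-category $K$ L-finite if the terminal object of the $\infty$-category $\cP(K)$ of presheaves of spaces is compact. The literal translation of Par\'e's theorem is now false for a familiar reason. A space is L-finite when it is finitely dominated, and Wall showed that such a space need not be finite \cite{Wal65}. The natural correction is to admit all \textbf{compact} $\infty$-categories as shapes, that is, all retracts of finite ones. This class contains the finitely dominated spaces, as well as the category $\Idem$ which classifies idempotents. We arrive at the following question.
\begin{itemize}
\item[(P)] Does every L-finite $\infty$-category receive a cofinal functor from a compact $\infty$-category?
\end{itemize}
Equivalently, is every compact presheaf the colimit of a compact diagram of representables? In the language of Rezk \cite{Rez22}, the L-finite $\infty$-categories form the \textbf{regular closure} of the compact ones, and (P) asks whether this closure is \textbf{cofinally generated} by them. We show that the answer is negative, already for an ordinary category with one object.

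\begin{thm}[see Theorem~\ref{t:numerical} and Corollary~\ref{c:affine}]\label{t:intro-1}
Let $M \subsetneq \NN$ be a submonoid with finite complement, such as $\{0,2,3,4,\dots\}$. Then $BM$ is L-finite, but no functor from a compact $\infty$-category to $BM$ is cofinal. Up to isomorphism, these are the only counterexamples to \textup{(P)} among affine monoids.
\end{thm}

The explanation involves the \textbf{twisted arrow category} $\Tw(K)$, whose objects are the morphisms of $K$. Write $\Kz(K)$ for the Grothendieck group of compact presheaves of spectra on $K$. When $K$ is L-finite, the constant presheaf on the sphere spectrum has a class in this group. When $K$ is compact more is true: the \textbf{cotangent complex} of $K$ is a compact presheaf on $\Tw(K)$, and it provides a lift of this class along the projection $\Tw(K) \lrar K$. Such a lift can be pushed forward along cofinal functors. We are led to the group
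$$ \cN(K) = \coker\big[\Kz(\Tw(K)) \lrar \Kz(K)\big] $$
and, for $K$ L-finite, to the image $o(K) \in \cN(K)$ of the class of the constant presheaf. Our main result says that there is no other obstruction.

\begin{thm}[see Theorem~\ref{t:main}]\label{t:intro-2}
An $\infty$-category $K$ receives a cofinal functor from a compact $\infty$-category if and only if $K$ is L-finite and $o(K) = 0$.
\end{thm}

The group $\cN(K)$ is often computable, and this yields both positive and negative results.

\begin{cor}[see Corollaries~\ref{c:positive} and~\ref{c:nil}]\label{c:intro}
\leavevmode
\begin{enumerate}
\item Question \textup{(P)} has a positive answer for $\infty$-categories in which every endomorphism is invertible, and for $\infty$-categories whose twisted arrow category is L-finite.
\item For a group $G$, the group $\cN(BG \times B\NN)$ is the Bass Nil group $\NK(\ZZ[G])$. Consequently, there is a compact presheaf on $B\NN$ which is not the colimit of any compact diagram of representables.
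\end{enumerate}
\end{cor}

The proof of Theorem~\ref{t:intro-2} has two parts. In \S\ref{s:presheaves} we show that the colimits of compact diagrams of representables are closed under finite colimits, and that whether such a class of presheaves contains the terminal object is decided in $\Kz$. In \S\ref{s:twisted} we find out which classes in $\Kz$ these colimits represent.

\subsection{Relation to other work}

Regular closures and cofinal generation were introduced by Rezk \cite[\S 4, \S 7]{Rez22}, who asks in general terms for methods of calculating regular closures. He also observes that some small classes, such as the one generating binary coproducts, do not cofinally generate their closure. We have not found Question (P) itself stated or answered in the literature. Categories whose ends commute with filtered colimits, the ordinary counterpart of the second class in Corollary~\ref{c:intro}(1), are considered by Henry \cite[\S 2]{Hen23}.

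The class of the constant presheaf in $\Kz(K)$ is a form of Wall's finiteness obstruction \cite{Wal65}. For ordinary categories it is studied by Fiore, L\"uck and Sauer \cite{FLS11}, following L\"uck \cite{Luc89}, and the related finiteness properties of monoids are treated by Gray and Steinberg \cite{GS22}. The criterion for cofinal functors out of \emph{finite} $\infty$-categories (Corollary~\ref{c:finite}) is Wall's theorem in the setting of presheaves, and we record it only for comparison. The new point is that passing from finite to compact shapes removes a part of Wall's obstruction, but not all of it.

To identify that part we use the computation of the stabilization of $(\Cat)_{/K}$ by Harpaz, Nuiten and Prasma \cite{HNP18}, recalled as Theorem~\ref{t:tangent}. Earlier appearances of the twisted arrow category in the cohomology of categories include \cite{BW85} and \cite{DK88}. We also use Thomason's classification of dense subcategories \cite{Tho97}. The invertible ideal which detects the obstruction in Theorem~\ref{t:intro-1} is, for $M = \{0,2,3,\dots\}$, an instance of Schanuel's classical example (see \cite{Swa80}).

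\section{Finiteness conditions for presheaves}\label{s:presheaves}

This section reduces Question (P) to a problem about Grothendieck groups. In \S\ref{s:colimits} we rephrase the question in terms of presheaves and prove a closure property. In \S\ref{s:stab} we collect what we need about compact objects in a stabilization. The reduction itself is carried out in \S\ref{s:wall}.

\subsection{Colimits of representable presheaves}\label{s:colimits}

Let $K$ be a small $\infty$-category. We write $\cP(K) = \Fun(K^{\op},\cS)$ for its presheaves of spaces, $y: K \lrar \cP(K)$ for the Yoneda embedding, and $\one = \one_K$ for the terminal presheaf. A presheaf is \textbf{finite} if it lies in the closure of the representables under finite colimits. The compact objects of $\cP(K)$ are the retracts of finite presheaves.

Likewise, an $\infty$-category is \textbf{finite} if it lies in the closure of $[0]$ and $[1]$ under finite colimits in $\Cat$. Every finite simplicial set presents a finite $\infty$-category, and every small $\infty$-category is a filtered colimit of finite ones. The compact objects of $\Cat$ are the retracts of finite $\infty$-categories. The slice $(\Cat)_{/K}$ is compactly generated, and its compact objects are the functors with compact domain.

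\begin{defn}
A small $\infty$-category $K$ is \textbf{L-finite} if $\one_K$ is compact in $\cP(K)$.
\end{defn}

Since $\Map(\one_K,F) \simeq \lim_{K^{\op}} F$, this means that $K^{\op}$-indexed limits of spaces commute with filtered colimits.

For a functor $u: J \lrar K$ let $u_!: \cP(J) \lrar \cP(K)$ be left Kan extension, and put
$$ F_u = u_!\one_J \simeq \colim (y \circ u). $$
By \cite[Theorem 4.1.3.1]{Lur09}, the functor $u$ is cofinal if and only if $F_u \simeq \one_K$. As $u_!$ preserves compact objects, the target of a cofinal functor out of an L-finite $\infty$-category is L-finite. The construction $u \mapsto F_u$ defines a functor $(\Cat)_{/K} \lrar \cP(K)$. It is left adjoint to the fully faithful functor which sends a presheaf $F$ to its right fibration $K_{/F} \lrar K$, and so it preserves colimits.

\begin{defn}
We denote by $\cP_{\fin}(K)$, respectively $\cP_{\cpt}(K)$, the full subcategory of $\cP(K)$ on the presheaves equivalent to $F_u$ for some $u: J \lrar K$ with $J$ finite, respectively compact.
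\end{defn}

Question (P) asks whether $\one_K$ lies in $\cP_{\cpt}(K)$ whenever it is compact.

\begin{lem}\label{l:closure}
The subcategories $\cP_{\fin}(K)$ and $\cP_{\cpt}(K)$ contain the representables and are closed under finite colimits. The first consists exactly of the finite presheaves, and every object of the second is compact. In particular, compact $\infty$-categories are L-finite.
\end{lem}

\begin{proof}
Taking $J = \emptyset$ and $J = [0]$ gives the initial presheaf and the representables. We prove closure under pushouts for $\cP_{\cpt}(K)$. The same argument applies with ``finite'' in place of ``compact''.

Let $u: J \lrar K$ be a map of quasi-categories with $J$ compact. By the small object argument, $u$ factors as $J \subseteq E \lrar K$, where $E \lrar K$ is a right fibration and $E$ is obtained from $J$ by filling horns $\Lambda^n_i$ with $0 < i \leq n$. Each of these horns meets only finitely many earlier cells. Hence $E$ is the filtered union of the simplicial subsets $E_\alpha$ obtained from $J$ by finitely many of the fillings. Pushouts along monomorphisms and filtered unions are homotopy colimits in the Joyal model structure. It follows that each $E_\alpha$ presents a compact $\infty$-category and that $E \simeq \colim E_\alpha$ in $(\Cat)_{/K}$. The inclusions of $J$ in $E_\alpha$ and in $E$ are right anodyne, hence cofinal \cite[Proposition 4.1.1.3]{Lur09}. So $J$, $E_\alpha$ and $E$ all define the same presheaf $F_u$, and $E \simeq K_{/F_u}$.

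Now consider a span $F_{u_1} \longleftarrow F_{u_0} \lrar F_{u_2}$, where each $u_i: J_i \lrar K$ has compact domain. For $i = 1,2$, the given map is adjoint to a functor $J_0 \lrar K_{/F_{u_i}}$ over $K$. Since $J_0$ is compact, this functor factors through one of the $E_\alpha$ constructed from $u_i$, which we call $J'_i$. The span is therefore induced by a span $J'_1 \longleftarrow J_0 \lrar J'_2$ of compact $\infty$-categories over $K$. Its pushout is the presheaf associated to the compact $\infty$-category $J'_1 \amalg_{J_0} J'_2$.

Finally, $F_u$ is representable when $J$ is $[0]$ or $[1]$. As $u \mapsto F_u$ preserves colimits, $F_u$ is finite for every finite $J$. If $J$ is compact, choose a retraction $r: J' \lrar J$ with $J'$ finite. Then $F_u$ is a retract of the finite presheaf $F_{ur}$.
\end{proof}

\begin{rem}
The closure of the representables under \emph{iterated} colimits of compact shape consists of all compact presheaves. Indeed, it contains the finite presheaves, and it is closed under retracts because $\Idem$ is compact \cite[\S 4.4.5]{Lur09}. Conversely, colimits of L-finite shape preserve compactness. Thus the L-finite $\infty$-categories form the regular closure of the compact ones in the sense of \cite[\S 4]{Rez22}. By Lemma~\ref{l:closure}, Question (P) amounts to asking whether $\cP_{\cpt}(K)$ is always closed under retracts.
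\end{rem}

Statements about arbitrary presheaves reduce to statements about terminal ones in the usual way (cf.\ \cite[\S 6, \S 7]{Rez22}).

\begin{lem}\label{l:slice}
Let $F$ be a presheaf on a small $\infty$-category $C$. Then $F$ is compact if and only if $C_{/F}$ is L-finite, and $F \in \cP_{\cpt}(C)$ if and only if $C_{/F}$ receives a cofinal functor from a compact $\infty$-category.
\end{lem}

\begin{proof}
Let $p: C_{/F} \lrar C$ be the projection. Under the equivalence $\cP(C_{/F}) \simeq \cP(C)_{/F}$ of \cite[Corollary 5.1.6.12]{Lur09}, the functor $p_!$ becomes the forgetful functor. It is therefore conservative and sends $\one$ to $F$. If $\one$ is compact then so is $F$. The converse holds because $\Map_{/F}(F,X)$ is a fiber of $\Map(F,X) \lrar \Map(F,F)$. For the second claim, lifts $v: J \lrar C_{/F}$ of a functor $u: J \lrar C$ correspond to maps $F_u \lrar F$. This map is the image of $F_v \lrar \one$ under $p_!$, so it is an equivalence exactly when $v$ is cofinal.
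\end{proof}

\subsection{Compact objects and stabilization}\label{s:stab}

Let $\cX$ be a compactly generated $\infty$-category, with terminal object $\one$ and full subcategory of compact objects $\cX^\omega$. The $\infty$-category $\cX_*$ of pointed objects is compactly generated by the objects $X_+ = X \amalg \one$ with $X \in \cX^\omega$. The stabilization $\Sp(\cX)$ is the colimit, among presentable $\infty$-categories, of the sequence of suspension functors on $\cX_*$ (see \cite[\S 1.4]{Lur17}). A filtered colimit of idempotent complete $\infty$-categories is idempotent complete \cite[\S 4.4.5]{Lur09}. By \cite[\S 5.5.7]{Lur09} we therefore have the Spanier--Whitehead description
\begin{equation}\label{e:SW}
\Sp(\cX)^\omega \simeq \colim\Big[\cX_*^\omega \overset{\Sigma}{\lrar} \cX_*^\omega \overset{\Sigma}{\lrar} \cdots\Big],
\end{equation}
with the colimit taken in $\Cat$. Concretely, every compact object of $\Sp(\cX)$ is a shift of $\Sigma^\infty Z$ for some $Z \in \cX_*^\omega$. Moreover, for $Z,Z' \in \cX_*^\omega$, every map (respectively equivalence) $\Sigma^\infty Z \lrar \Sigma^\infty Z'$ comes from a map (respectively equivalence) $\Sigma^n Z \lrar \Sigma^n Z'$ for large $n$.

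The underlying object of a compact pointed object need not be compact, since $\one$ need not be. The next lemma gets around this.

\begin{lem}\label{l:difference}
Write $\one \simeq \colim_i A_i$ as the colimit of a diagram of compact objects indexed by a filtered poset. Then every element of $\Kz(\Sp(\cX)^\omega)$ has the form $[\Sigma^\infty_+ B] - [\Sigma^\infty_+ A_i]$ for some index $i$ and some $B \in \cX^\omega$.
\end{lem}

\begin{proof}
The $\infty$-category $\cX_{A_i/}$ is compactly generated by the objects $X \amalg A_i$ with $X \in \cX^\omega$. Since $A_i$ is compact, its compact objects have compact underlying objects. Cobase change preserves compact objects and defines a functor
$$ \Phi: \colim_i\, (\cX_{A_i/})^\omega \lrar \cX_*^\omega . $$
For $B, B' \in (\cX_{A_i/})^\omega$ we have
\begin{align*}
\Map_{\cX_*}(\one \amalg_{A_i} B, \one \amalg_{A_i} B')
&\simeq \Map_{A_i/}\big(B, \colim_{j \geq i} A_j \amalg_{A_i} B'\big) \\
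&\simeq \colim_{j \geq i} \Map_{A_j/}(A_j \amalg_{A_i} B, A_j \amalg_{A_i} B'),
\end{align*}
so $\Phi$ is fully faithful. Its domain is idempotent complete and has finite colimits, which $\Phi$ preserves. The essential image of $\Phi$ is therefore closed under finite colimits and retracts. It contains the generators $X_+$, and so $\Phi$ is an equivalence.

Every element of the Grothendieck group of a stable $\infty$-category is the class of an object. By \eqref{e:SW} we may take this object to be $\Sigma^{-n}\Sigma^\infty Z$, with $Z \in \cX_*^\omega$ and $n$ even, and its class is then $[\Sigma^\infty Z]$. By the above, $Z \simeq \one \amalg_{A_i} B$ with $B$ compact. Hence $\Sigma^\infty Z$ is the cofiber of a map $\Sigma^\infty_+ A_i \lrar \Sigma^\infty_+ B$.
\end{proof}

\subsection{The Wall obstruction}\label{s:wall}

Let $\cD(K) = \Fun(K^{\op},\Sp) \simeq \Sp(\cP(K))$, and let $\Sph_K = \Sigma^\infty_+\one_K$ be the constant presheaf on the sphere spectrum. We put $\Kz(K) = \Kz(\cD(K)^\omega)$, and write $\rKz(K)$ for the quotient of this group by the classes $[\Sigma^\infty_+ y(x)]$ with $x \in K$. Both groups are covariant in $K$ by left Kan extension.

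Let $\cD(K)^{\fin}$ be the smallest stable subcategory containing the objects $\Sigma^\infty_+ y(x)$. Every compact object is a retract of an object of $\cD(K)^{\fin}$. By Thomason's theorem \cite[Theorem 2.1]{Tho97}, a compact object then lies in $\cD(K)^{\fin}$ if and only if its class in $\rKz(K)$ is zero.

\begin{defn}
For a compact presheaf $F$ we write $w(F) = [\Sigma^\infty_+ F] \in \rKz(K)$. If $K$ is L-finite, its \textbf{Wall obstruction} is $w(K) = w(\one_K)$.
\end{defn}

\begin{pro}\label{p:criterion}
Let $K$ be L-finite. Let $\cR \subseteq \cP(K)^\omega$ be a full subcategory which contains the representables and is closed under equivalences and finite colimits. Then $\one \in \cR$ if and only if there is a $G \in \cR$ with $w(G) = w(K)$.
\end{pro}

\begin{proof}
Only the ``if'' direction needs proof. Let $\cR_*$ be the class of pointed presheaves whose underlying presheaf lies in $\cR$. It is closed under pushouts, since these are computed on underlying presheaves. Each $Z \in \cR_*$ is the cofiber of $\one_+ \lrar Z_+$, and so is compact in $\cP(K)_*$. We cannot yet form cofibers in $\cR_*$, as we do not know that it contains the zero object. We proceed in three steps.

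\emph{Step 1: $\cR_*$ is closed under $\Sigma^2$.} Let $Z \in \cR_*$. The pushout of two zero maps $Z \longleftarrow Z \lrar Z$ is $Z \vee \Sigma Z \vee Z$, which therefore lies in $\cR_*$. Consider next the span
$$ Z \longleftarrow Z \vee \Sigma Z \vee Z \lrar Z $$
given by the projections onto the first and the last summand. It is the wedge of the three spans
$$ (Z \overset{=}{\longleftarrow} Z \lrar \one), \qquad (\one \longleftarrow \Sigma Z \lrar \one), \qquad (\one \longleftarrow Z \overset{=}{\lrar} Z), $$
so its pushout is $\Sigma^2 Z$.

\emph{Step 2: removable objects.} Call a pointed presheaf $W$ \textbf{removable} if, for every pointed map $W \lrar X$ with $X \in \cR_*$, the cofiber $X/W$ lies in $\cR_*$. We claim that if $W \in \cP(K)_*^\omega$ and $\Sigma^\infty W \in \cD(K)^{\fin}$, then $\Sigma^n W$ is removable for all large $n$.

First, $\Sigma^n y(x)_+$ is removable for every $n \geq 0$. Indeed, the cofiber of a map $\Sigma^n y(x)_+ \lrar X$ is the pushout of $X \longleftarrow S^n \times y(x) \lrar y(x)$, and all three terms lie in $\cR$. Second, if $W' \lrar W \lrar W''$ is a cofiber sequence with $W'$ and $W''$ removable, then $W$ is removable, because $X/W \simeq (X/W')/W''$.

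Now let $\cE \subseteq \cD(K)^\omega$ consist of all shifts of objects $\Sigma^\infty W$, where $W$ is compact and $\Sigma^n W$ is removable for all large $n$. By \eqref{e:SW}, this property of $W$ depends only on $\Sigma^\infty W$ up to equivalence and shift. Again by \eqref{e:SW}, every map in $\cE$ is a shift of one induced by a map $W \lrar W'$ between two such presheaves. The cofiber sequence $W' \lrar W'/W \lrar \Sigma W$ shows that its cofiber lies in $\cE$. Thus $\cE$ is a stable subcategory containing the objects $\Sigma^\infty_+ y(x)$. It follows that $\cE$ contains $\cD(K)^{\fin}$, which proves the claim.

\emph{Step 3: conclusion.} Since $\one$ is compact, it is a retract of a finite presheaf $F$. Let $Z = G \amalg F$, pointed by the section $\one \lrar F$. Then $Z \in \cR_*$, and in $\rKz(K)$ we have
$$ [\Sigma^\infty Z] = w(G) + w(F) - w(K) = 0 . $$
So $\Sigma^\infty Z \in \cD(K)^{\fin}$. For large $n$, the object $\Sigma^{2n} Z$ lies in $\cR_*$ by Step 1 and is removable by Step 2. The cofiber of its identity map is $\one$, and hence $\one \in \cR$.
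\end{proof}

Taking $\cR = \cP_{\fin}(K)$ gives Wall's theorem in the present setting.

\begin{cor}\label{c:finite}
An $\infty$-category $K$ receives a cofinal functor from a finite $\infty$-category if and only if $K$ is L-finite and $w(K) = 0$. \qed
\end{cor}

\begin{rem}
As in Mather's trick \cite{Mat65}, the obstruction dies after multiplying by a circle: $K$ is L-finite if and only if $K \times S^1$ receives a cofinal functor from a finite $\infty$-category. To see this, let $i: K \lrar K \times S^1$ be the inclusion. Then $\one_{K \times S^1}$ is a coequalizer of two maps $F_i \lrar F_i$. If $K$ is L-finite, this coequalizer is compact and its class is zero. Conversely, the image of $\one_{K \times S^1}$ in $\cP(K)$ is the constant presheaf $S^1$, which has $\one_K$ as a retract.
\end{rem}

\section{The twisted arrow obstruction}\label{s:twisted}

In view of Proposition~\ref{p:criterion}, it remains to find the classes $w(G)$ for $G \in \cP_{\cpt}(K)$. We do this in \S\ref{s:main}, where the main theorem is proved. In \S\ref{s:EI} we describe two situations in which the obstruction vanishes. The counterexamples to (P) come from affine monoids in \S\ref{s:monoids} and from Nil groups in \S\ref{s:nil}.

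\subsection{The obstruction group}\label{s:main}

Let $\Tw(K) \lrar K \times K^{\op}$ be the right fibration classified by the mapping space functor of $K$ \cite[\S 5.2.1]{Lur17}. An object of $\Tw(K)$ is a morphism $f$ of $K$, and a morphism from $f$ to $f'$ is a factorization $f \simeq b \circ f' \circ a$. Let
$$ \pi: \Tw(K) \lrar K $$
send a morphism to its source. The functor $\pi$ is natural in $K$. It is also cofinal, since the value of $\pi_!\one$ at $x$ is $\colim_{z \in K} \Map_K(x,z)$, which is contractible. For every functor $u: J \lrar K$ we therefore have
\begin{equation}\label{e:push}
\pi_! \Tw(u)_! \Sph_{\Tw(J)} \simeq u_!\pi_!\Sph_{\Tw(J)} \simeq u_!\Sph_J \simeq \Sigma^\infty_+ F_u .
\end{equation}

\begin{defn}
We let $\cN(K)$ be the cokernel of $\pi_*: \Kz(\Tw(K)) \lrar \Kz(K)$. Since $\pi_! y(\mathrm{id}_x) \simeq y(x)$, this is a quotient of $\rKz(K)$. If $K$ is L-finite, we write $o(K) \in \cN(K)$ for the image of $w(K)$.
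\end{defn}

\begin{thm}\label{t:main}
A small $\infty$-category $K$ receives a cofinal functor from a compact $\infty$-category if and only if $K$ is L-finite and $o(K) = 0$.
\end{thm}

The proof rests on the following result. The twisted arrow category of \cite{HNP18} is the opposite of ours, so the functors on it which appear there are our presheaves. We have also composed the equivalence of loc.\ cit.\ with one suspension.

\begin{thm}[{\cite[Theorem 1.0.3]{HNP18}}]\label{t:tangent}
For every small $\infty$-category $K$ there is an equivalence
$$ \Theta: \Sp\big((\Cat)_{/K}\big) \overset{\simeq}{\lrar} \cD(\Tw(K)) $$
such that $\Theta(\Sigma^\infty_+ u) \simeq \Tw(u)_!\Sph_{\Tw(J)}$ for every functor $u: J \lrar K$.
\end{thm}

\begin{pro}\label{p:classes}
The set $\{\, w(G) \mid G \in \cP_{\cpt}(K) \,\}$ is the image of the homomorphism $\Kz(\Tw(K)) \lrar \rKz(K)$ induced by $\pi$.
\end{pro}

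\begin{proof}
Let $u: J \lrar K$ be a functor with $J$ compact. Then $\Sigma^\infty_+ u$ is compact, and so $\Theta(\Sigma^\infty_+ u)$ has a class in $\Kz(\Tw(K))$. By Theorem~\ref{t:tangent} and \eqref{e:push}, the image of this class in $\rKz(K)$ is $w(F_u)$.

Conversely, let $\alpha \in \Kz(\Tw(K))$. Write $K$ as a filtered colimit of finite $\infty$-categories, and apply Lemma~\ref{l:difference} to $\cX = (\Cat)_{/K}$. Since $\Theta$ is an equivalence, we obtain functors $u: B \lrar K$ and $v: A \lrar K$, with $B$ compact and $A$ finite, such that
$$ \alpha = [\Theta(\Sigma^\infty_+ u)] - [\Theta(\Sigma^\infty_+ v)] . $$
The image of $\alpha$ in $\rKz(K)$ is then $w(F_u) - w(F_v)$. By Lemma~\ref{l:closure} the presheaf $F_v$ is finite, so $w(F_v) = 0$ and the image is $w(F_u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Either condition implies that $K$ is L-finite, so we assume this. By Lemma~\ref{l:closure} we may apply Proposition~\ref{p:criterion} to $\cR = \cP_{\cpt}(K)$. Thus $\one_K \in \cP_{\cpt}(K)$ if and only if $w(K) = w(G)$ for some $G \in \cP_{\cpt}(K)$. By Proposition~\ref{p:classes}, this holds if and only if $o(K) = 0$.
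\end{proof}

Together with Lemma~\ref{l:slice}, the theorem describes $\cP_{\cpt}(C)$ for every $C$.

\begin{cor}\label{c:presheaf}
A presheaf $F$ on a small $\infty$-category $C$ is the colimit of a compact diagram of representables if and only if $F$ is compact and $o(C_{/F}) = 0$. \qed
\end{cor}

\subsection{Categories with invertible endomorphisms}\label{s:EI}

To compute with Theorem~\ref{t:main} we need an algebraic description of $\Kz$. Suppose that $C$ has finitely many equivalence classes of objects, represented by $x_1,\dots,x_n$. Then $\bigoplus_i \Sigma^\infty_+ y(x_i)$ is a compact generator of $\cD(C)$. Its endomorphism ring spectrum is connective, and $\pi_0$ of it is the category algebra
$$ \ZZ[C] = \bigoplus_{i,j} \ZZ[\pi_0\Map_C(x_i,x_j)] . $$
A connective ring spectrum has the same $\Kz$ as its ring of components \cite[Theorem 9.53]{BGT13}. Hence
\begin{equation}\label{e:algebra}
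\Kz(C) \cong \Kz(\ZZ[C]).
\end{equation}

For ordinary categories the next lemma is contained in L\"uck's splitting theorem \cite[\S 10]{Luc89}. We write $C^{\simeq}$ for the maximal $\infty$-groupoid in $C$.

\begin{lem}\label{l:EI}
If every endomorphism in $C$ is invertible, then $\Kz(C^{\simeq}) \lrar \Kz(C)$ is surjective.
\end{lem}

\begin{proof}
A compact object of $\cD(C)$ lies in the thick subcategory generated by finitely many representables. It is therefore left Kan extended from a compact presheaf on the full subcategory spanned by finitely many objects. So we may assume that $C$ has finitely many equivalence classes of objects, represented by $x_1,\dots,x_n$.

If there are morphisms $x_i \lrar x_j$ and $x_j \lrar x_i$, then both composites are invertible, and so $i = j$. It follows that the summands of $\ZZ[C]$ with $i \neq j$ form a nilpotent ideal. The subring $\ZZ[C^{\simeq}] = \prod_i \ZZ[\pi_0\Aut(x_i)]$ maps isomorphically onto the quotient by this ideal. Dividing by a nilpotent ideal does not change $\Kz$, so the lemma follows from \eqref{e:algebra}.
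\end{proof}

\begin{cor}\label{c:positive}
An $\infty$-category $K$ receives a cofinal functor from a compact $\infty$-category in each of the following cases:
\begin{enumerate}
\item $K$ is L-finite and all its endomorphisms are invertible.
\item $\Tw(K)$ is L-finite.
\end{enumerate}
\end{cor}

\begin{proof}
The projection $\Tw(K^{\simeq}) \lrar K^{\simeq}$ is an equivalence, so the inclusion $K^{\simeq} \lrar K$ factors through $\pi$. In case (1), Lemma~\ref{l:EI} then gives $\cN(K) = 0$. In case (2), the cofinality of $\pi$ shows that $K$ is L-finite and that $[\Sph_K] = \pi_*[\Sph_{\Tw(K)}]$. In both cases Theorem~\ref{t:main} applies.
\end{proof}

\begin{rem}\label{r:ends}
By Lemma~\ref{l:slice}, condition (2) says that the mapping space functor of $K$ is compact, that is, that ends of spaces over $K$ commute with filtered colimits. Cofinal functors compose, so admitting all such $\infty$-categories as shapes in (P) would not remove any counterexample.
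\end{rem}

\subsection{Affine monoids}\label{s:monoids}

For a monoid $M$, let $BM$ be the category with one object whose endomorphism monoid is $M$. A \textbf{numerical monoid} is a submonoid of $\NN$ with finite complement, or equivalently one which generates $\ZZ$ as a group.

\begin{thm}\label{t:numerical}
Let $M \neq \NN$ be a numerical monoid. Then $BM$ is L-finite and $o(BM)$ has infinite order. In particular, $BM$ receives no cofinal functor from a compact $\infty$-category.
\end{thm}

\begin{proof}
We first show that $BM$ is L-finite. The representable presheaf is the set $M$ with its translation action. Choose a nonzero $a \in M$. The coequalizer in $\cP(BM)$ of the identity and of translation by $a$ is the graph with vertex set $M$ and an edge from $m$ to $m+a$ for each $m$. This graph is a disjoint union of rays, one for each residue class modulo $a$. Hence the set $\ZZ/a$, with $M$ acting by translations, is a finite presheaf. Let $F$ be the coequalizer of the identity of $\ZZ/a$ and of translation by $1$. Then $F$ is finite, and its underlying space is a circle. The diagram defining $F$ extends to a diagram of $\ZZ$-sets, so $F$ is the restriction of a presheaf $F'$ on $B\ZZ \simeq S^1$. A fibration over $S^1$ with connected fiber has a section. Thus $F'$, and with it $F$, admits a map from the terminal presheaf. So $\one_{BM}$ is a retract of $F$.

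Next we compute $\cN(BM)$. The category $\Tw(BM)$ is an ordinary category. Its objects are the elements of $M$, and a morphism from $m$ to $m'$ is a pair $(b,c) \in M^2$ with $m = b + m' + c$. All its endomorphisms and isomorphisms are identities. By Lemma~\ref{l:EI}, and since the Grothendieck group of finite spectra is generated by the sphere, $\Kz(\Tw(BM))$ is generated by the classes of representables. Therefore
$$ \cN(BM) = \rKz(BM), \qquad o(BM) = w(BM). $$

It remains to show that $w(BM)$ has infinite order. Let $R = \QQ[M] \subseteq \QQ[t]$ be the span of the monomials $t^m$ with $m \in M$. Rationalization sends compact objects of $\cD(BM)$ to perfect complexes over $R$, and it sends the representable to $R$. Taking determinants gives a homomorphism
$$ \rKz(BM) \lrar \Pic(R). $$
The rationalization of $\Sph_{BM}$ is $R/\fm$, where $\fm$ is the kernel of evaluation at $t = 1$. The maximal ideal $\fm$ lies in the open subscheme on which $t^a$ is invertible, and $R[t^{-a}] = \QQ[t^{\pm 1}]$. Hence $\fm$ is an invertible ideal. From $[R/\fm] = [R] - [\fm]$ we see that $w(BM)$ maps to the class of $\fm^{-1}$.

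Suppose that $\fm^k$ is generated by an element $g \in R$, for some $k \geq 1$. The ideal $\fm\,\QQ[t]$ is generated by the elements $t^m - 1$ with $m \in M$. As $M$ generates $\ZZ$, it equals $(t-1)$. So $g$ is a nonzero rational multiple of $(t-1)^k$, and the coefficient of $t$ in $g$ is nonzero. This is impossible, since $1 \notin M$.
\end{proof}

\begin{rem}
The only idempotent of $M$ is $0$, so $BM$ is idempotent complete. The failure of (P) is thus not repaired by splitting the idempotents of $K$.
\end{rem}

An \textbf{affine monoid} is a finitely generated submonoid of a free abelian group. Among these, the phenomenon above is confined to rank one.

\begin{cor}\label{c:affine}
Let $M$ be an affine monoid. Then $BM$ is L-finite, and the following are equivalent:
\begin{enumerate}
\item $BM$ receives a cofinal functor from a finite $\infty$-category.
\item $BM$ receives a cofinal functor from a compact $\infty$-category.
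\item $M$ is not isomorphic to a numerical monoid other than $\NN$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{t:numerical} it is enough to prove that (3) implies (1). Let $L \cong \ZZ^d$ be the group generated by $M$. We claim that under (3) the monoid $M$ contains a basis of $L$.

The case $d = 0$ is trivial. Let $d = 1$ and identify $L$ with $\ZZ$. If $M$ has elements of both signs then $M = \ZZ$. Otherwise $M$ or $-M$ is numerical, and hence equal to $\NN$. Now let $d \geq 2$, and let $s$ be the sum of a finite generating set of $M$. For any $z \in s + M$ and $x \in L$ we have $x + nz \in M$ for all large $n$. Choose a nonzero $z \in s + M$, and a basis $f_1,\dots,f_d$ of $L$ such that $z$ is a multiple of $f_1$. For large $n$ the element $v = f_2 + nz$ lies in $s + M$, and $f_1, v, f_3, \dots, f_d$ is again a basis. Adding a large multiple of $v$ to the other basis vectors produces a basis contained in $M$.

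Such a basis gives an inclusion $\NN^d \subseteq M$ and a functor $u: B\NN^d \lrar BM$. The underlying space of $F_u$ is the nerve of the set $M$, ordered by $m \leq m'$ if $m' - m \in \NN^d$. This poset is directed, because $\NN^d$ generates $L$. Hence $u$ is cofinal. Finally, $B\NN^d$ is presented by the finite simplicial set $(\Delta^1/\partial\Delta^1)^d$.
\end{proof}

\subsection{Realization and Nil groups}\label{s:nil}

We finish by showing that the groups $\cN(C)$ are no larger than necessary.

\begin{pro}\label{p:realization}
Let $C$ be a small $\infty$-category and let $\alpha \in \cN(C)$. Then there is a right fibration $p: K \lrar C$ such that $K$ is L-finite and $p_* o(K) = \alpha$.
\end{pro}

\begin{proof}
Write $\one_C$ as a filtered colimit of finite presheaves and apply Lemma~\ref{l:difference} to $\cX = \cP(C)$. This gives a compact presheaf $F$ such that $w(F)$ lifts $\alpha$. By Lemma~\ref{l:slice} the $\infty$-category $K = C_{/F}$ is L-finite. Since $p_!\one_K \simeq F$, we have $p_* w(K) = w(F)$.
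\end{proof}

Recall that the \textbf{Bass Nil group} $\NK(R)$ of a ring $R$ is the cokernel of the map $\Kz(R) \lrar \Kz(R[t])$.

\begin{cor}\label{c:nil}
For every group $G$ there is an isomorphism $\cN(BG \times B\NN) \cong \NK(\ZZ[G])$. Moreover, there is a compact presheaf on $B\NN$ which is not the colimit of a compact diagram of representables.
\end{cor}

\begin{proof}
Let $C = BG \times B\NN$. By \eqref{e:algebra} we have $\Kz(C) \cong \Kz(\ZZ[G][t])$. The category $\Tw(C) \simeq BG \times \Tw(B\NN)$ has only invertible endomorphisms. Its maximal subgroupoid is a disjoint union of copies of $BG$, and on each copy $\pi$ is the inclusion $BG \lrar C$. By Lemma~\ref{l:EI}, the image of $\pi_*$ is therefore the image of $\Kz(\ZZ[G])$. This proves the first claim.

Let $G$ be cyclic of order $4$, so that $\NK(\ZZ[G]) \neq 0$ (see \cite{Wei09}). Proposition~\ref{p:realization} gives a right fibration $K \lrar C$ with $K$ L-finite and $o(K) \neq 0$. The projection $C \lrar B\NN$ is also a right fibration, so $K \simeq (B\NN)_{/F}$ for some presheaf $F$ on $B\NN$. This presheaf is compact by Lemma~\ref{l:slice}. By Corollary~\ref{c:presheaf}, it is not the colimit of a compact diagram of representables.
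\end{proof}

Thus $\cP_{\cpt}(C)$ can fail to be closed under retracts even when $C$ is the free category on a single endomorphism.

\end{document}
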